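\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\dist}{dist}

\title{Linear inequalities of subgraph statistics are testable\\ at all but countably many thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proximity oblivious tester examines a fixed number of random vertices of a graph. The properties that it can test are therefore given by linear inequalities $\sum_H w_H\cdot p(H,G)\le b$ in the induced subgraph densities. Goldreich and Shinkar conjectured that, conversely, every such inequality has a proximity oblivious tester. Gishboliner, Shapira and Stagni found an inequality that is not testable at all, which left open the question of which inequalities are.

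We prove that for every choice of weights the conjecture holds at all but countably many real thresholds $b$, and that at almost every threshold the query complexity is at most a tower of height $\mathrm{poly}(1/\eps)$. Both statements are sharp. There are rational weights for which the inequality with threshold $b\in(0,1)$ is testable if and only if $b$ is irrational, and for which every such threshold requires a tower of polynomial height. More generally, the non-testable thresholds in $(0,1)$ can form any recursively enumerable set of rationals that contains the dyadic ones. Consequently, it is undecidable whether a given inequality is testable, and whether it has a proximity oblivious tester.

The main idea is that a non-testable threshold must be the value of a local minimum with respect to edit distance. For sharpness, we construct a linear combination of densities whose local minimum values are prescribed exactly.
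\end{abstract}

\section{Introduction}

A property tester reads a few bits of a huge input and decides whether the input has a given property or must be changed substantially in order to acquire it. The subject goes back to Rubinfeld and Sudan \cite{RS} and to Goldreich, Goldwasser and Ron \cite{GGR}; see \cite{Goldreich} for an introduction.

We work in the \emph{dense graph model}. An $n$-vertex graph is \emph{$\eps$-far} from a property $\Pi$ if its adjacency matrix differs in at least $\eps n^2$ entries from that of every $n$-vertex graph in $\Pi$. An \emph{$\eps$-tester} queries entries of the adjacency matrix. It accepts graphs in $\Pi$ and rejects $\eps$-far graphs, each with probability at least $2/3$. It may be adaptive, and it may use the value of $n$; if it does not use $n$ it is \emph{size-oblivious}. Let $q_\Pi(\eps)$ be the least number of queries that suffices for all $n$. The property is \emph{testable} if $q_\Pi(\eps)<\infty$ for every $\eps>0$. By a theorem of Goldreich and Trevisan \cite{GT}, a $q$-query tester can be replaced by a \emph{canonical} one, which looks only at the subgraph induced by $O(q)$ random vertices, and this replacement preserves size-obliviousness.

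The following especially simple testers were introduced by Goldreich and Ron \cite{GR}, and in the two-sided form below by Goldreich and Shinkar \cite{GS}.

\begin{definition}
A \emph{proximity oblivious tester} (POT) for $\Pi$ is an algorithm that is not given $\eps$, makes a constant number of queries, and has the following guarantee for some $c\in(0,1]$ and some positive function $f$. Graphs in $\Pi$ are accepted with probability at least $c$, and for every $\eps>0$, graphs that are $\eps$-far from $\Pi$ are accepted with probability at most $c-f(\eps)$.
\end{definition}

Repeating a POT $O(f(\eps)^{-2})$ times gives an $\eps$-tester. For an $h$-vertex graph $H$, let $p(H,G)$ be the probability that $h$ distinct random vertices of $G$ induce a copy of $H$. Given real weights $w=(w_H)$ on the $h$-vertex graphs and a real \emph{threshold} $b$, put\footnote{We consider only graphs with at least $h$ vertices. Adding the same constant to $b$ and to all the weights does not change the property, so it is immaterial whether the weights are required to be non-negative.}
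\[
z(G)=\sum_H w_H\cdot p(H,G),\qquad \Pi_{h,w,b}=\{G: z(G)\le b\}.
\]
The rejection probability of a size-oblivious POT on a randomly relabeled input is a function of this form. Hence every property that has such a POT is some $\Pi_{h,w,b}$. Goldreich and Shinkar \cite[Open Problem 3.11]{GS} conjectured that every $\Pi_{h,w,b}$ has a POT, which would have characterized the power of these testers. The natural candidate POT samples $h$ vertices and, after an affine rescaling of the weights, rejects with probability $w_H$ when it sees $H$. It works if the following condition holds.

\begin{definition}[\cite{GSS}]
The tuple $(h,w,b)$ has the \emph{removal property} if there is a positive function $f$ such that $z(G)\ge b+f(\eps)$ whenever $G$ is $\eps$-far from $\Pi_{h,w,b}$.
\end{definition}

For non-negative weights and $b=0$ this is the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. Further positive results concern particular properties, such as regularity \cite{GS} or having a prescribed density of a single subgraph \cite{LS,JKKO}. Gishboliner, Shapira and Stagni \cite{GSS} disproved the conjecture, using an inequality that forces quasirandomness and is therefore not testable. They also proved that, for rational tuples, the removal property is necessary for a size-oblivious POT.

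This leaves the questions behind the conjecture unanswered. Is a linear inequality usually testable? If so, at what cost? Can one tell from the inequality whether it is testable? Our first result shows that the conjecture is true apart from countably many thresholds. Let $\tow(0)=1$, $\tow(i+1)=2^{\tow(i)}$ and $\tow(x)=\tow(\lfloor x\rfloor)$.

\begin{theorem}\label{thm:generic}
The following hold for every $h$ and every real weight function $w$.
\begin{enumerate}
\item[(a)] For all but countably many $b\in\mathbb R$, the tuple $(h,w,b)$ has the removal property, and so $\Pi_{h,w,b}$ has a size-oblivious POT.
\item[(b)] For Lebesgue almost every $b$, one can take $f(\eps)=1/\tow(O(\eps^{-2}))$ for all sufficiently small $\eps$. In particular, $q_{\Pi_{h,w,b}}(\eps)\le\tow(O(\eps^{-2}))$.
\end{enumerate}
\end{theorem}

In \cite{GSS} thresholds are taken to be rational, and Theorem \ref{thm:generic} says nothing about any particular $b$. Since $z$ is a fixed polynomial, one might expect only finitely many exceptions, just as a polynomial on a cube has only finitely many local minimum values. One might also expect far better bounds at a typical threshold. Our second result refutes both expectations.

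\begin{theorem}\label{thm:sharp}
Let $S$ be a recursively enumerable set of rationals in $(0,1)$ that contains all the dyadic rationals in $(0,1)$. Then there are an integer $h$, rational weights $w$ and a constant $c>0$ such that the following hold for every real $b\in(0,1)$.
\begin{enumerate}
\item[(a)] If $b\in S$ then $\Pi_{h,w,b}$ is not testable.
\item[(b)] If $b\notin S$ then $(h,w,b)$ has the removal property, and so $\Pi_{h,w,b}$ has a size-oblivious POT.
\item[(c)] In either case, $q_{\Pi_{h,w,b}}(\eps)\ge\tow(c\,\eps^{-1/2})$ for all $\eps<c$.
\end{enumerate}
\end{theorem}

Thus, in the worst case over the weights, the cost of a typical threshold is a tower of height polynomial in $1/\eps$. We do not know the exponent of the height, which lies between $1/2$ and $2$, and we have made no attempt to keep $h$ small.

Apply Theorem \ref{thm:sharp} first with $S=\mathbb Q\cap(0,1)$, and then with the set consisting of the dyadic rationals and the numbers $3^{-n}$ for which the $n$th Turing machine halts. This gives the following.

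\begin{corollary}\label{cor:undecidable}
There are rational weights for which $\Pi_{h,w,b}$, $b\in(0,1)$, is testable if and only if $b$ is irrational. There are also fixed rational weights for which no algorithm decides, given a rational $b$, whether $\Pi_{h,w,b}$ is testable, or whether it has a POT.
\end{corollary}

So the inequalities that have a POT admit no effective characterization. Hatami and Norine \cite{HN} proved that it is undecidable whether a linear inequality of densities is \emph{valid}. Corollary \ref{cor:undecidable} concerns a different question, and its proof does not use their result.

Theorem \ref{thm:generic}(a) and its proof also have consequences beyond linear inequalities. A bounded graph parameter $g$ is \emph{estimable} if for every $\beta>0$ there is a function $z$ as above with $|g(G)-z(G)|\le\beta$ for all sufficiently large $G$. Equivalently, $g$ can be approximated from a sample of bounded size. Examples are the maximum cut density \cite{GGR} and the distance to a hereditary property (see \cite{Lovasz}).

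\begin{corollary}\label{cor:general}
\emph{(a)} If $g$ is estimable, then $\{G:g(G)\le b\}$ is testable for all but countably many $b$.

\emph{(b)} A property $\mathcal P$ is testable on sufficiently large graphs by size-oblivious testers if and only if for every $\eps>0$ there is a property with a size-oblivious POT that contains all large graphs in $\mathcal P$ and no large graph that is $\eps$-far from $\mathcal P$.
\end{corollary}

We now outline the proofs. If the removal property fails at $b$, then $b$ is the value of $z$ at a graphon that is a local minimum in the $L^1$ metric. This metric is separable, so there are only countably many such values. The tower bound comes from counting approximate local minima, using an iterated weak regularity lemma.

For Theorem \ref{thm:sharp} we construct a function $z$ whose local minimum values in $(0,1)$ are exactly the elements of $S$. It is the sum of a \emph{value} and a \emph{penalty}. The value is read from an infinite structure, made of \emph{meters}, that stores the binary digits of a real number. Late digits occupy little space, so they are cheap to change. We protect them by \emph{locks}. The $i$th lock stores roughly $\tow(i)$ digits in an error-correcting code, together with a computation that verifies the encoding. A graphon has room for $I$ locks of measure $\Omega(1/I)$, so edits of size $O(1/I^2)$ cannot change the first $\tow(I)$ digits without incurring a penalty. If the number belongs to $S$, one lock can protect all of its digits. Finally we add a quasirandom part and use the observation of \cite{GSS} that a tester cannot tell such a part from a blowup.

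The main difficulty is that the penalty for breaking a large lock is minute, and it must nevertheless outweigh every possible gain in value. Forcing a structure by density constraints, as in the theory of finitely forcible graphons \cite{CKM}, controls only the zero set of the penalty and does not give this. We make the value very flat as a function of the quantities that the locks control, in the manner of Whitney's function that is non-constant on a connected set of critical points \cite{Whitney}. We cancel the remaining first-order terms by storing Lagrange multipliers in the graphon.

\paragraph{Paper overview:} Section \ref{sec:generic} proves Theorem \ref{thm:generic} and Corollary \ref{cor:general}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Logarithms are in base $2$.

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We begin with standard facts on graph limits, for which see \cite{Lovasz,LS}. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a standard probability space. An \emph{$m$-sample} of $W$ is obtained by choosing $m$ independent points and joining each pair $u,v$ independently with probability $W(u,v)$. A graph $G$ defines a graphon $W_G$. The distances $\delta_1$ and $\delta_\square$ are the infima, over all couplings of the underlying spaces, of the $L^1$ norm and of the cut norm $\|X\|_\square=\sup_{A,B}|\int_{A\times B}X|$ of the difference. We identify graphons at distance $0$, so we may always enlarge $\Omega$ by independent randomness.

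The space of graphons is compact in $\delta_\square$ and separable in $\delta_1$. For graphs of growing order we write $G_n\to W$ if $\delta_\square(W_{G_n},W)\to0$. This is equivalent to the convergence of all subgraph densities, and if $W$ is $\{0,1\}$-valued then it implies $\delta_1(W_{G_n},W)\to0$. Let $z(W)$ be the expected weight of an $h$-sample. This function is Lipschitz with respect to $\delta_\square\le\delta_1$, and $z(G)=z(W_G)+O(1/n)$ for $n$-vertex $G$.

We say that $W$ is a \emph{local minimum} of a function $g$ if $g(W')\ge g(W)$ for all $W'$ in some $\delta_1$-ball around $W$. In this case $g(W)$ is a \emph{local minimum value}.

The first lemma transfers an edit between two graphons that are close in cut norm. The qualitative statement is due to Lov\'asz and Szegedy \cite{LS}, and related statements underlie the work on distance estimation \cite{FN,GKS}; see also \cite{CS}. We need an elementary bound, which we get from the minimax argument used for the dense model theorem \cite{Gowers,RTTV}.

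\begin{lemma}\label{lem:transfer}
Let $\beta>0$ and $m=\lceil4/\beta^2\rceil$. Let $W_1,W_2,W_2'$ be graphons on the same space with $\|W_1-W_2\|_\square\le16^{-m}\beta/2$. Then there is a graphon $W_1'$ such that $\|W_1'-W_1\|_1\le\|W_2'-W_2\|_1$ and $\|W_1'-W_2'\|_\square\le\beta$.
\end{lemma}

\begin{proof}
The graphons $W_1'$ satisfying the first inequality form a convex, weakly compact subset $\mathcal K$ of $L^2$. Let $\mathcal C$ be the convex hull of the functions $\pm\frac12(1_{A\times B}+1_{B\times A})$. By the minimax theorem, it suffices to find for each $\phi\in\mathcal C$ some $W_1'\in\mathcal K$ with $\langle\phi,W_1'-W_2'\rangle\le\beta$.

Averaging $m$ random terms of the convex combination $\phi$, we find $\phi'$ with $|\phi'|\le1$ and $\|\phi-\phi'\|_2\le\beta/2$ that is a step function for a partition with at most $4^m$ parts. Consider a product of two parts, and let $d_1,d_2,d_2'$ be the averages of the three graphons on it. Let $d_1'$ be the point of $[0,1]$ closest to $d_1+d_2'-d_2$. On this product, define $W_1'$ to be a convex combination of $W_1$ with $0$ or with $1$ whose average is $d_1'$. The average of $|W_1'-W_1|$ is then $|d_1'-d_1|\le|d_2'-d_2|$, so $W_1'\in\mathcal K$. Also $|d_1'-d_2'|\le|d_1-d_2|$. Therefore
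\[
\langle\phi,W_1'-W_2'\rangle\le\beta/2+\langle\phi',W_1'-W_2'\rangle\le\beta/2+16^m\|W_1-W_2\|_\square\le\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edit}
For every $(h,w)$ there is $C$ with the following property. Let $0<\beta\le\eps\le1$, and let $G$ have $n\ge C/\beta^2$ vertices. If $\delta_\square(W_G,W)\le2^{-C/\beta^2}$ and $\delta_1(W,W')<\eps/2$, then by changing fewer than $\eps n^2$ entries of $G$ one can obtain a graph $G'$ with $z(G')\le z(W')+\beta$.
\end{lemma}

\begin{proof}
Glue nearly optimal couplings, so that $W_G,W,W'$ are defined on one space. Lemma \ref{lem:transfer} gives $W''$ with $\|W''-W_G\|_1<\eps/2$ and $z(W'')\le z(W')+\beta/2$. For each vertex of $G$, choose a random point in the corresponding set of measure $1/n$. Join these points independently according to $W''$ to form $G'$. By Markov's inequality, fewer than $\eps n^2$ entries change with probability at least $1/2$. The variable $z(G')$ has mean $z(W'')+O(1/n)$. Its variance is $O(1/n)$, since disjoint vertex sets induce independent graphs. Chebyshev's inequality completes the proof.
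\end{proof}

An estimable parameter $g$ extends to graphons by $g(W)=\lim g(G_n)$ for $G_n\to W$.

\begin{lemma}\label{lem:localmin}
Let $g$ be estimable, and suppose that $b$ is not a local minimum value of $g$. Then for every $\eps>0$ there is $\delta>0$ such that $g(G)\ge b+\delta$ for all $G$ that are $\eps$-far from $\{g\le b\}$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps$-far graphs $G_n$ with $g(G_n)\to b$. Their orders tend to infinity, since $g(G_n)>b$. We may thus assume that $G_n\to W$, where $g(W)=b$. As $W$ is not a local minimum, there are $W'$ and $0<\beta\le\eps$ with $\delta_1(W,W')<\eps/2$ and $g(W')\le b-3\beta$. Apply Lemma \ref{lem:edit} to a function $z$ that is within $\beta$ of $g$ on large graphs. For large $n$, it changes less than an $\eps$-fraction of the entries of $G_n$ and gives a graph $G'$ with $g(G')\le g(W')+3\beta\le b$. This is a contradiction.
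\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Any function $g$ on graphons has only countably many local minimum values. Indeed, suppose that $W$ minimizes $g$ on the ball of radius $2r$ around $W$, with $r$ rational. Choose $R$ from a fixed countable dense set so that $\delta_1(R,W)<r$. Then $g(W)$ is the infimum of $g$ on the ball of radius $r$ around $R$. Together with Lemma \ref{lem:localmin}, this proves (a).

For (b), it suffices to treat small $\eps$ of the form $2^{-j}$. Let $k\ge1/\eps$. By rounding the values and the sizes of the steps, we find a set $\mathcal N_k$ of at most $2^{k^3}$ graphons such that every step graphon with at most $k$ steps is within $\delta_1$-distance $\eps/16$ of $\mathcal N_k$. Put
\[
\beta_k=4^{-k^3},\qquad m(R)=\inf\{z(W):\delta_1(W,R)\le\eps/4\}.
\]
Call $b$ \emph{$\eps$-bad} if for some $k\ge1/\eps$ it is within $3\beta_k$ of a number $m(R)$ with $R\in\mathcal N_k$, or of a number $z(F)$ with $|V(F)|\le k$. The $\eps$-bad numbers have measure at most $\sum_{k\ge1/\eps}12\cdot2^{-k^3}\le\eps$. By the Borel--Cantelli lemma, almost every $b$ is $2^{-j}$-bad for only finitely many $j$.

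Suppose that $b$ is not $\eps$-bad and that $G$ is $\eps$-far from $\Pi_{h,w,b}$. The Frieze--Kannan lemma \cite{FK} states that a partition into $k$ parts has a refinement into $k2^{O(\gamma^{-2})}$ parts such that averaging $W_G$ over the products of parts changes it by at most $\gamma$ in cut norm. Start from the trivial partition and $k_0=1/\eps$, and apply this lemma repeatedly. We obtain averages $W_0,W_1,\dots$ of $W_G$ over nested partitions, where $W_i$ has at most $k_i$ steps and
\[
\|W_G-W_{i+1}\|_\square\le2^{-C/\beta_{k_i}^2}.
\]
Here $C$ is a sufficiently large constant for Lemma \ref{lem:edit}, and $k_{i+1}$ is a fivefold iterated exponential of $k_i$. The differences $W_{i+1}-W_i$ are orthogonal, so $\|W_{i+1}-W_i\|_1\le\eps/16$ for some $i\le256/\eps^2$. Put $k=k_i$, and note that $k\le\tow(O(\eps^{-2}))$.

If $G$ has at most $k'=\lceil C/\beta_k^2\rceil$ vertices, then $z(G)>b+3\beta_{k'}$, because $z(G)>b$ and $b$ is not $\eps$-bad. Otherwise, choose $R\in\mathcal N_k$ with $\delta_1(R,W_{i+1})\le\eps/8$. Every $W'$ within distance $\eps/4$ of $R$ satisfies $\delta_1(W_{i+1},W')<\eps/2$. Since $G$ is $\eps$-far, Lemma \ref{lem:edit} implies $z(W')>b-\beta_k$. Thus $m(R)\ge b-\beta_k$, and hence $m(R)>b+3\beta_k$. It follows that
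\[
z(G)\ge z(W_{i+1})-\beta_k\ge m(R)-\beta_k>b+2\beta_k.
\]
In both cases $z(G)-b\ge1/\tow(O(\eps^{-2}))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
For (a), exclude the countably many local minimum values of $g$. The tester estimates $g$ to within $\delta/3$, with $\delta$ from Lemma \ref{lem:localmin}, and reads small graphs completely. For (b), let $z$ be the rejection probability of a canonical size-oblivious $\eps$-tester for $\mathcal P$. By Theorem \ref{thm:generic}, some $b\in(1/3,2/3)$ has the removal property, and $\{z\le b\}$ is as required. Conversely, an $\eps$-tester for such a property is a $2\eps$-tester for $\mathcal P$ on large graphs.
\end{proof}

In the next section we will need graphs that satisfy an inequality exactly. The following lemma extends an argument of \cite{GSS} to arbitrary graphons and real weights.

\begin{lemma}\label{lem:yes}
For every $(h,w)$ and every graphon $W$ there are $n$-vertex graphs $G_n$, one for every large $n$, such that $G_n\to W$ and $z(G_n)\le z(W)$.
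\end{lemma}

\begin{proof}
Let $G$ be an $n$-sample of $W$ and let $X=z(G)-z(W)$. Then $\EE X=0$, and by scaling we may assume $|X|\le1$. Hence $\PP[X\le0]\ge\EE|X|/2\ge\EE X^2/2$. Grouping pairs of $h$-sets by the size of their intersection shows that $\EE X^2$ is a rational function of $n$. So either $X=0$ almost surely, or $\EE X^2\ge n^{-O(1)}$ for large $n$. In both cases $\PP[X\le0]\ge n^{-O(1)}$. On the other hand, by Azuma's inequality, any fixed subgraph density of $G$ deviates from its mean by a fixed amount with probability $e^{-\Omega(n)}$. The lemma follows by a diagonal choice.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Colored graphons}

It is convenient to carry out the construction with vertex colors. A \emph{colored graphon} $U$ is a graphon together with a measurable coloring of $\Omega$ from a fixed finite set, such that there are no edges between points of the same color. In the definition of $\delta_1$ we now add the measure of the set on which the colors differ. A \emph{statistic} is the expectation of a rational-valued function of a sample of fixed size. Statistics are bounded and $\delta_1$-Lipschitz, and they are closed under sums and products. Without colors, they are precisely the functions $z$ with rational weights.

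The next lemma removes the colors without creating new local minimum values.

\begin{lemma}\label{lem:colors}
For every statistic $Z$ of colored graphons there are a function $z$ with rational weights, a constant $c_1>0$, and a map $U\mapsto W_U$ to uncolored graphons, such that:
\begin{enumerate}
\item[(a)] $z(W_U)=Z(U)$. If $U$ is $\{0,1\}$-valued then so is $W_U$. An $m$-sample of $W_U$ can be generated from an $m$-sample of $U$ by a procedure that does not depend on $U$.
\item[(b)] If $0<\rho\le1$ and $\delta_1(W,W_U)\le c_1\rho$, then $z(W)\ge Z(U')$ for some $U'$ with $\delta_1(U,U')\le\rho$.
\item[(c)] Every local minimum value $b\le1$ of $z$ is a local minimum value of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the colors be $1,\dots,t$, and put $r=2t+8$. Let $A$ be the complement of a tree on $[r]$ that consists of three paths of lengths $1,2,r-4$ with a common end. Then $A$ has no nontrivial automorphism, so its vertices have distinct neighborhoods. Each of its vertices lies in a clique of size $t+2$.

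We use $r$ \emph{anchor types} and $t$ \emph{color types}, with the following rules. Vertices of anchor types $i,i'$ are adjacent if and only if $ii'\in E(A)$. A vertex of color type $j$ is adjacent to one of anchor type $i$ if and only if $i=j$. Two vertices of the same color type are non-adjacent. Note that distinct types have distinct prescribed adjacency vectors to the anchor types. Given an assignment of types, call a pair \emph{wrong} if it breaks a rule, and call the typing \emph{proper} if no pair is wrong. We have the following rigidity property.
\begin{equation}\label{eq:rigid}
\text{Under a proper typing, vertex $i$ of any induced copy of $A$ has anchor type $i$.}
\end{equation}
Indeed, a clique containing a vertex of color type has at most $t+1$ vertices, so the copy consists of anchors. Their types are distinct because their neighborhoods are. Hence the types define an automorphism of $A$.

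\medskip\noindent\emph{The statistic on properly typed graphons.}
For $\alpha=(\alpha_1,\dots,\alpha_r)$, let $W_{U,\alpha}$ consist of anchor classes of measures $\alpha_i$ and a copy of $U$ of measure $\alpha_0=1-\sum_{i\ge1}\alpha_i$, joined according to the rules. Let $\alpha^*=(\frac1{2r},\dots,\frac1{2r})$ and $W_U=W_{U,\alpha^*}$.

By \eqref{eq:rigid}, the first $r$ vertices of a sample of $W_{U,\alpha}$ induce the labeled graph $A$ with probability $\pi=\alpha_1\cdots\alpha_r$. When they do, the type of every other vertex can be read from its adjacencies to them. Let $m$ be the sample size of $Z$. We obtain uncolored statistics $y_1,\dots,y_r,\omega,y$ whose values on $W_{U,\alpha}$ are
\[
y_i=\pi\alpha_i,\qquad\omega=(2r)^r\pi(2\alpha_0)^m,\qquad y=\omega Z(U).
\]
On every graphon, $y_i$ is at most the probability of inducing $A$. Put
\[
g=\sum_i\big(y_i-(2r)^{-r-1}\big)^2,\qquad z_0=(2-\omega)y+K_1g.
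\]
The map $\alpha\mapsto(\pi\alpha_i)_i$ is invertible and linear in logarithmic coordinates. So $g(W_{U,\alpha})$ vanishes only at $\alpha^*$, and its Hessian is uniformly positive definite on a small open ball $\mathcal B$ around $\alpha^*$. On $W_{U,\alpha}$ we have $z_0=Z(U)-(1-\omega)^2Z(U)+K_1g$. Hence, for large $K_1$ and every $U$,
\begin{equation}\label{eq:convex}
\alpha\mapsto z_0(W_{U,\alpha})\text{ is strictly convex on $\mathcal B$, with minimum $Z(U)$ at $\alpha^*$.}
\end{equation}

\noindent\emph{Penalizing wrong pairs.}
Let $M$ be a large constant, and let $N(W)$ be the probability that an $M$-sample has no proper typing. The \emph{error} of a typing of the points of $W$ is the probability that a $2$-sample is wrong. Correcting all wrong pairs gives a graphon $W_{U,\alpha}$ whose $L^1$ distance from $W$ equals the error.

Suppose that a typing has sufficiently small error $\nu_0$, and that all its anchor classes have measure at least $1/(3r)$. We claim that after changing it on a set of measure $O(\nu_0)$, its error $\nu$ satisfies
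\begin{equation}\label{eq:exact}
N(W)\ge\nu/4,
\end{equation}
and that for all sufficiently small $\tau>0$ there is a graphon $W_\tau$ with
\begin{equation}\label{eq:descent}
\delta_1(W_\tau,W)\le2\tau\nu,\qquad N(W_\tau)\le N(W)-\tau\nu/4.
\end{equation}

To see this, give each point the type whose prescribed vector is closest, in the maximum norm, to its vector of densities to the anchor classes. This changes a set of measure $O(\nu_0)$, so $\nu=O(\nu_0)$. Every other type is at distance at least $1/2$ from the density vector. Thus, for each point $v$ and each type other than its own, a random vertex is, with probability at least $1/(7r)$, an anchor whose adjacency to $v$ rules out that type.

Let $E_j$ be the probability that a $j$-sample contains a wrong pair. Take an $M$-sample and condition on $v_1v_2$ being wrong. Except with probability $M^2\nu+O(e^{-M/(7r)})$, the other vertices span no wrong pair, include all anchor types, and rule out all other types for $v_1$ and $v_2$. By \eqref{eq:rigid} the sample then has no proper typing. So, for $M$ large and $\nu_0$ small in terms of $M$,
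\[
N(W)\ge E_M-M^2\nu\big(M^2\nu+O(e^{-M/(7r)})\big)\ge E_M-\nu/12.
\]
The points that form a wrong pair with probability more than $\nu^{1/3}$ have measure at most $\nu^{2/3}$. Consider samples in which $v_1v_2$ is wrong, $v_2$ is not such a point, and $v_2,\dots,v_M$ span no wrong pair. They show that
\[
E_M-E_{M-1}\ge\tfrac12(\nu-\nu^{4/3})(1-M\nu^{1/3}-M^2\nu)\ge\nu/3.
\]
Hence $N(W)\ge E_{M-1}+\nu/4$, which gives \eqref{eq:exact}. To define $W_\tau$, enlarge the space so that each point is selected with probability $\tau$, and correct all pairs that contain a selected point. A sample with exactly one selected vertex has no proper typing with probability at most $E_{M-1}$. So the derivative of $N(W_\tau)$ at $0$ is at most $M(E_{M-1}-N(W))\le-M\nu/4$. This gives \eqref{eq:descent}, which is trivial when $\nu=0$.

\medskip\noindent\emph{Conclusion.}
Let $z=z_0+K_2N$, where $K_2$ is large and in particular exceeds $8$ times the Lipschitz constant of $z_0$. Item (a) is clear. For (b), apply the claim to the typing that $W$ inherits from $W_U$, and correct the wrong pairs. If $c_1$ is small, the result is a graphon $W_{U',\alpha}$ with $\alpha\in\mathcal B$ and $\delta_1(U,U')\le\rho$. By \eqref{eq:exact} and \eqref{eq:convex}, $z(W)\ge z_0(W_{U',\alpha})\ge Z(U')$.

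For (c), let $W$ be a local minimum with $z(W)\le1$. Then $g(W)=O(1/K_1)$ and $N(W)=O(1/K_2)$. In particular, the probability of inducing $A$ is bounded away from $0$. Take a random induced copy of $A$, and enlarge the space by the adjacencies of a point to this copy. Type each point by these adjacencies, arbitrarily if no type fits. A wrong pair together with the copy has no proper typing, so the expected error is $O(N(W))$. Fix a typing with at most this error. The corrected graphon has a small value of $g$, so by compactness its vector $\alpha$ is as close to $\alpha^*$ as we wish, provided that $K_1,K_2$ are large. The claim therefore applies.

If $\nu>0$, then \eqref{eq:descent} gives $z(W_\tau)<z(W)$, a contradiction. So $W=W_{U,\alpha}$ for some $U$ and $\alpha\in\mathcal B$, and \eqref{eq:convex} forces $\alpha=\alpha^*$. Since $U\mapsto W_U$ is continuous, $U$ is a local minimum of $Z$.
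\end{proof}

\subsection{Constraints and explorations}

A \emph{local quantity} of points $v_1,\dots,v_r$ is a rational polynomial in rooted densities. Here a rooted density is the probability that a fixed number of further random vertices have given colors and given adjacencies to each other and to the $v_i$. A \emph{constraint} is a statement of the form ``if $v_1,\dots,v_r$ have certain colors and adjacencies, then $e(v_1,\dots,v_r)=0$'', where $e$ is a local quantity and $r\ge0$. Taking $e=1$ forbids a pattern. The \emph{error} on a tuple is $|e|$ if the pattern is present, and $0$ otherwise. The \emph{penalty} of the constraint is the expected squared error on an $r$-sample. It is a non-negative statistic.

An \emph{exploration} adds vertices one at a time, and may stop at any time. Each new vertex, together with its adjacencies to the earlier ones, is drawn as in a sample, but conditioned on an event of positive probability that may depend on the past.

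\begin{fact}\label{fact:explore}
Consider a constraint on $r$ vertices with penalty at most $\eta$, and fix $r$ distinct steps of an exploration. Count the squared error on the corresponding vertices only when all these steps are performed using events of probability at least $\lambda$. Then its expectation is at most $\lambda^{-r}\eta$. In particular, if $\eta=0$ then almost surely the exploration finds no violation.
\end{fact}

\begin{proof}
Given the past, each of these vertices has density at most $1/\lambda$ with respect to an unconditioned vertex. Integrate them out one by one, starting with the latest.
\end{proof}

Fix $\kappa=10^{-3}$. We use the following conventions.

\emph{Registers.} A register $t$ has a color of its own, whose class is constrained to have measure $\kappa$. The number $t(v)$ is the degree of $v$ to this class, divided by $\kappa$. A \emph{global register} has two such classes, and its value is the measure of edges between them divided by $\kappa^2$. Registers are always non-negative and bounded. When the classes have the right measure, registers lie in $[0,1]$. They can then be reset to any values in $[0,1]$, at a $\delta_1$-cost bounded by the $L^1$ norm of the change. Any values in $[0,1]$ can be realized by $\{0,1\}$-valued adjacencies.

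\emph{Arcs.} In certain families of colors, the color specifies a phase in $\mathbb Z_3$ and at most one of the labels \emph{first} and \emph{last}. An edge from phase $i$ to phase $i+1$ within a family is an \emph{arc}, unless it leaves a last vertex or enters a first vertex.

\emph{Other colors.} There is an \emph{idle} color that appears in no constraint. Every color also comes in four versions, according to two \emph{switch bits} that are ignored until Section \ref{subsec:final}. When we recolor points, we erase the edges that become monochromatic. None of our statistics will depend on these edges.

\subsection{Meters}

Let $Q=256$. For a sequence $a=(a_1,a_2,\dots)$ of digits in $\{1,2\}$, put
\[
\sigma(a)=\sum_ja_j4^{-j}\in[1/3,2/3],\qquad\Phi(a)=\sum_ja_jQ^{-j}.
\]
If two sequences first differ at position $j$, their values of $\sigma$ differ by at least $\frac234^{-j}$.

A \emph{meter} is a family of colors with arcs and with no last vertices, in which the color of $v$ also specifies a digit $a(v)\in\{1,2\}$. It has registers $t,\psi$ and a global register $s$. Let $\kappa x(v)$ be the out-degree of $v$, and let $\kappa x_0$ be the measure of the first vertices. Besides those of the registers, the constraints are as follows.
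\begin{enumerate}
\item[(M1)] $x_0=1$. Every first vertex satisfies $2x(v)=1$ and $t(v)=s$.
\item[(M2)] Every arc $vv'$ satisfies
\[
x(v)=2x(v'),\qquad4t(v)=a(v)+t(v'),\qquad Q\psi(v)=7a(v)+a(v')/Q+\psi(v').
\]
\item[(M3)] Every vertex $v$ that is not first has in-degree $4\kappa x(v)$.
\end{enumerate}
The \emph{value} of the meter is the statistic
\[
V=\kappa^{-1}\EE\big[1_{v\text{ is first}}\,\phi_0(v)\big]+\kappa^{-2}\EE\big[1_{vv'\text{ is an arc}}\,\phi(v,v')\big],
\]
where
\begin{align*}
\phi_0(v)&=-\psi(v)(2x(v)-1)-a(v)(x_0-1)/Q,\\
\phi(v,v')&=\frac{a(v)}2\,x(v)^4\Big(x(v)+\frac{\psi(v')}{2a(v)}\big(x(v)-2x(v')\big)\Big)^2\ \ge0.
\end{align*}
The register $\psi$ plays the role of a Lagrange multiplier.

The \emph{ideal meter} for $a$ has classes $\Omega_1,\Omega_2,\dots$, where $\Omega_j$ has measure $\kappa2^{1-j}$, phase $j$ and digit $a_j$. The class $\Omega_1$ is first, and consecutive classes are completely joined. The registers $t,\psi$ are the unique bounded solutions of (M2), and $s=\sigma(a)$. All of them lie in $[0,1]$. Every constraint holds, and $V=\Phi(a)$.

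\begin{lemma}\label{lem:meter}
Let $U$ be any colored graphon, and let $\eta$ be the total penalty of the constraints of a meter.
\begin{enumerate}
\item[(a)] For every sequence $a$ we have $V\ge\Phi(a)-O(\eta+|s-\sigma(a)|^4)$.
\item[(b)] If $\eta=0$, then the meter \emph{shows} some sequence $a$, meaning that $s=\sigma(a)$ and $V=\Phi(a)$. If $a'$ agrees with $a$ in the first $J$ digits, then by changing digits and registers, at a $\delta_1$-cost of $O(2^{-J})$, one can make the meter show $a'$ with penalty $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\Delta=|s-\sigma(a)|$. We may assume $x_0\ge1/2$, since otherwise $\eta\ge1/4$ and $V$ is bounded. Explore a walk $v_1,v_2,\dots$, where $v_1$ is a random first vertex and $v_{j+1}$ is a random out-neighbor of $v_j$. Let $e_1$ be the largest error in (M1). For $j\ge2$, let $e_j$ be the largest error in (M2) on $v_{j-1}v_j$. Put $E_j=e_1+\dots+e_j$, and stop at the first time $\tau$ at which $E_\tau+\Delta>4^{-\tau-1}$.

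Write $x_j=x(v_j)$, $\psi_j=\psi(v_j)$ and $\hat a_j=a(v_j)$, and define $u_j$ by $x_j=2^{-j}(1+u_j)$ for $j\ge0$. Then $|u_0|\le E_1$ and $|u_j|\le2^jE_j$. In particular, $|u_j|\le1/4$ for $1\le j<\tau$, so the walk is well defined. Fact \ref{fact:explore} gives $\EE[e_j^21_{j\le\tau}]=O(4^j\eta)$, and hence
\begin{equation}\label{eq:walkerror}
\EE[E_j^21_{j\le\tau}]=O(j4^j\eta).
\end{equation}

Let $T_0=x_0\phi_0(v_1)$, and let $T_j=x_{j-1}x_j\phi(v_j,v_{j+1})$ for $1\le j<\tau$. We claim that
\begin{equation}\label{eq:change}
V\ge\EE\sum_{0\le j<\tau}T_j.
\end{equation}
The first term of $V$ equals $\EE T_0$. Let $g(v)\ge0$ be the integral of $\phi(v,v')$ over the arcs leaving $v$, so that the second term is $\kappa^{-2}\int g$. The sets $\Omega_j=\{v:|2^jx(v)-1|\le1/4\}$ are disjoint, and $v_j\in\Omega_j$ if $j<\tau$. Given the past, $v_j$ has density at most $1/(\kappa x_{j-1})$. Therefore
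\[
\EE[T_j1_{j<\tau}]=\kappa^{-1}\EE[x_{j-1}g(v_j)1_{j<\tau}]\le\kappa^{-2}\int_{\Omega_j}g,
\]
and summing over $j\ge1$ gives \eqref{eq:change}.

We now bound the sum along a fixed walk. If $\tau=\infty$, then $\Delta$ and all the errors vanish, and the sum is $\Phi(a)$. Suppose that $\tau<\infty$. Expanding, we get
\begin{align*}
T_0&=-\psi_1u_1-\hat a_1u_0/Q+O(u_0^2+u_1^2),\\
Q^jT_j&=\hat a_j(1+u_{j-1}+7u_j)+\psi_{j+1}(u_j-u_{j+1})+O(u_{j-1}^2+u_j^2+u_{j+1}^2)
\end{align*}
for $1\le j\le\tau-2$. In the sum of these terms, $u_0$ cancels. For $1\le j\le\tau-3$, the coefficient of $u_j$ is
\[
Q^{-j}\big(7\hat a_j+\hat a_{j+1}/Q+\psi_{j+1}-Q\psi_j\big),
\]
which is at most $Q^{-j}e_{j+1}$ in absolute value. The remaining linear terms are $O(Q^{-\tau})$, and $T_{\tau-1}\ge0$. Thus
\begin{equation}\label{eq:path}
\sum_{0\le j<\tau}T_j\ge\sum_{j=1}^{\tau-2}\hat a_jQ^{-j}-O\Big(Q^{-\tau}+\sum_{j=1}^{\tau}16^{-j}E_j^2\Big).
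\end{equation}
For $\tau\le3$, this and the next estimate hold simply by boundedness.

Since $E_{\tau-1}+\Delta\le4^{-\tau}$, the equations for $t$ give $\sigma(a)=\sum_{j\le\tau-2}\hat a_j4^{-j}+O(4^{-\tau})$. So $\hat a_j=a_j$ for all $j\le\tau-O(1)$, and the first sum on the right of \eqref{eq:path} is at least $\Phi(a)-O(Q^{-\tau})$. Finally, one of $\Delta$ and $E_\tau$ is at least $4^{-\tau}/8$, so $Q^{-\tau}=O(\Delta^4+16^{-\tau}E_\tau^2)$. Taking expectations and using \eqref{eq:walkerror} and \eqref{eq:change} proves (a).

For (b), start at a random vertex $v$ with $x(v)>0$. By (M3) we can walk backwards as long as we are not at a first vertex. Since $x$ doubles at each step and is bounded, we reach one. Hence almost every such $v$ has $x(v)=2^{-j}$ for some $j\ge1$, that is, $v\in\Omega_j$. Also, $\Omega_1$ is the set of first vertices, and arcs go from $\Omega_j$ to $\Omega_{j+1}$. Counting these arcs in two ways shows that $\Omega_{j+1}$ has half the measure of $\Omega_j$.

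Continue the walk forwards from $v$. We find that $s=\sigma(a)$, where $a$ is the sequence of digits along the whole walk. As $\sigma$ is injective, $a$ does not depend on the walk. So almost every vertex of $\Omega_j$ has the digit and the registers that it would have in the ideal meter for $a$, and $V=\Phi(a)$. Replacing these digits and registers by those for $a'$ completes the proof.
\end{proof}

We use eight meters with disjoint sets of colors. A \emph{letter} is an element of $\Sigma=\{1,2\}^8$. A sequence $\ba=(\ba_1,\ba_2,\dots)$ of letters specifies a digit sequence for each meter. Let $\bs\in\mathbb R^8$ be the vector of global registers, and apply $\sigma$ coordinatewise. Define
\[
\Val=\sum_{r=1}^82^{8-r}V_r-1,\qquad b(\ba)=\sum_{j\ge1}\sum_{r=1}^8(a_{j,r}-1)2^{-8(j-1)-r}.
\]
If the meters show $\ba$, then $\Val=b(\ba)$. The numbers $a_{j,r}-1$ are the binary digits of $b(\ba)$, so every number in $[0,1]$ arises in this way. By Lemma \ref{lem:meter}, if $\eta$ bounds the penalty of each meter, then for every $\ba$,
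\begin{equation}\label{eq:flat}
\Val\ge b(\ba)-O\big(\eta+\|\bs-\sigma(\ba)\|_\infty^4\big).
\end{equation}

\subsection{Locks}

Let $\ell_1$ be a large power of $16$, and put
\[
\ell_{i+1}=2^{\ell_i^{1/4}},\qquad d_i=100\log\ell_i,\qquad k_i=2^{(\log\ell_i)^3}.
\]
Then $\ell_i\ge\tow(i)$ and $d_i\le d_{i+1}/10$. Moreover,
\begin{equation}\label{eq:growth}
\log k_i=o(\log\ell_{i+1}),\qquad\log k_{i+1}=o(\ell_i).
\end{equation}

A \emph{message of level $i$} is a word of length $\ell_i$ over $\Sigma$ in which either no position or exactly two positions $j<j'$ are marked. A marked message \emph{represents} the sequence $\ba$ that consists of its first $j-1$ letters, followed by its letters $j,\dots,j'-1$ repeated forever. It is \emph{legal} if $b(\ba)$ appears within the first $\ell_i$ steps of a fixed enumeration of $S$. Unmarked messages are always legal.

We need a code that can be decoded even after its coordinates have been relabeled. We combine a concatenated code with a rigid random matrix, in the spirit of the robustly self-ordered graphs of Goldreich and Wigderson \cite{GW}. Below, $\dist$ is the relative Hamming distance.

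\begin{lemma}\label{lem:code}
From a message $m$ of level $i$ one can compute, in time $2^{O(d_i^2)}$, two nonempty lists $\cX_1(m),\cX_2(m)$ of at most $2\ell_i$ words in $\{0,1\}^{d_i}$ with the following property. Let $m'$ have level $i'\le i$, and let $f\colon[d_i]\to[d_{i'}]$. If
\[
\mathop{\EE}_{x\in\cX_r(m)}\ \min_{x'\in\cX_r(m')}\dist(x,x'\circ f)\le\frac1{100}\qquad\text{for }r=1,2,
\]
then $m'=m$.
\end{lemma}

\begin{proof}
Write $d=d_i$. We first find $M\in\{0,1\}^{d\times d}$ such that $M(x,y)\ne M'(g(x),f(y))$ for more than $d^2/100$ pairs $(x,y)$ in each of the following two cases:
\begin{enumerate}
\item[(i)] $M'$ is any $d'\times d'$ binary matrix with $d'\le d/10$, and $f,g\colon[d]\to[d']$;
\item[(ii)] $M'=M$, and $f,g\colon[d]\to[d]$, where $f$ moves at least $d/8$ points.
\end{enumerate}
A random matrix works. In case (i) there are at most $d^{2d+1}2^{d^2/100}$ choices, each of which fails with probability at most $e^{-d^2/8}$. In case (ii), the graph with edges $\{y,f(y)\}$, $f(y)\ne y$, is $3$-colorable. So there is a set $T$ of at least $d/24$ moved points with $f(T)\cap T=\emptyset$. Given the columns outside $T$, the disagreements in the columns of $T$ are independent fair bits. The failure probability is therefore $e^{-\Omega(d^2)}$, and there are at most $d^{2d}$ choices. Let $\cX_1(m)$ be the list of rows of the lexicographically first such $M$.

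Let $\mathbb F$ be the field of order $2\ell_i$. The greedy algorithm gives a map $E\colon\mathbb F^2\to\{0,1\}^d$ whose values are at pairwise distance at least $1/4$. Identify the marked and unmarked letters with distinct elements of $\mathbb F$. Let $P_m$ be the polynomial of degree less than $\ell_i$ whose coefficients are the symbols of $m$, and let $\cX_2(m)=(E(x,P_m(x)))_{x\in\mathbb F}$.

The hypothesis for $r=1$ implies that $i'=i$ and that $f$ moves fewer than $d/8$ points. If $m'\ne m$, then at least half of the words of $\cX_2(m)$ are not in $\cX_2(m')$. Each of them is at distance at least $1/4-1/8$ from every $x'\circ f$. This contradicts the hypothesis for $r=2$.
\end{proof}

Fix a deterministic one-tape Turing machine that accepts exactly the legal messages and behaves as follows on a legal message $m$ of level $i$. It \emph{displays} each word of $\cX_r(m)$, for $r=1,2$. This means that it writes the word on a special binary track in positions $1,\dots,d_i$, and enters a state $\mathrm{show}_r$ with its head at position $1$. It enters these states at no other time. When it accepts, exactly the positions $1,\dots,d_i$ are flagged, and the accepting configuration is then repeated forever. For large $i$, the machine uses time and space less than $k_i/2$.

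As in the Cook--Levin theorem, the rectangular space-time tables of accepting runs are characterized by finitely many forbidden windows of size at most $2\times3$, some of them attached to the boundary. The first row of such a table contains the input followed by blanks.

We also need a quantitative form of the fact that a blowup is far from quasirandom. For a bounded function $F$ on $\Omega^2$, put
\[
\Gamma(F)=\EE\big[F(x,y)F(x,y')F(x',y)F(x',y')\big].
\]
This is the sum of the fourth powers of the singular values of $F$.

\begin{lemma}\label{lem:rank}
Let $L,R$ be sets of measure $\mu$, and let $F_0$ be the blowup to $L\times R$ of a $D\times D$ matrix with entries $\pm1$, extended by zero. If $\int_{L\times R}|F-F_0|\le\mu^2/2$, then $\Gamma(F)\ge\mu^4/(16D)$. If the matrix is Hadamard, then $\Gamma(F_0)=\mu^4/D$.
\end{lemma}

\begin{proof}
The kernel $F_0$ has rank at most $D$ and Hilbert--Schmidt norm $\mu$. H\"older's inequality for Schatten norms gives $\mu^2/2\le\langle F,F_0\rangle\le\Gamma(F)^{1/4}D^{1/4}\mu$. In the Hadamard case, $F_0$ has $D$ singular values equal to $\mu/\sqrt D$.
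\end{proof}

All locks use the same colors. These are \emph{hub}, $L,R,X_1,X_2,Y$, and three families called \emph{rows}, \emph{columns} and \emph{cells}. Rows and columns are families with arcs. The color of a column also specifies an input symbol, that is, a letter, a marked letter or a blank. The color of a cell specifies an entry of a space-time table. There are registers $p,\lambda$ and a vector $\bt$ of eight registers. For a hub $u$, let
\[
\gamma(u)=\Gamma(F_u),\qquad F_u(x,y)=1_L(x)1_R(y)\sqrt{W(u,x)W(u,y)}\,\big(2W(x,y)-1\big),
\]
where $W$ is the underlying graphon. Each square root occurs twice in $\Gamma(F_u)$, so $\gamma(u)$ is a non-negative local quantity.

Each of the following constraints involves one hub $u$. \emph{All other vertices mentioned or counted in it are required to be adjacent to $u$, and its equation is multiplied by $\gamma(u)$.}
\begin{enumerate}
\item[(L1)] Each of the following sets has measure $\gamma(u)$: the first rows; the out-neighbors of a row that is not last; the in-neighbors of a row that is not first; the same three sets for columns; and the cells adjacent to a given row and a given column.
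\item[(L2)] A first row or column $v$ has $p(v)=\gamma(u)$. An arc $vv'$ has $p(v')=p(v)+\gamma(u)$. A column $v$ has $\lambda(v)=\gamma(u)$.
\item[(L3)] Regard a cell adjacent to a row and a column as their entry, and regard rows or columns joined by an arc as consecutive. Then no forbidden window occurs, and an entry in a first row contains the input symbol of its column.
\item[(L4)] A vertex $x$ of color $X_r$ is adjacent to all first rows and to no last row. Say that $x$ \emph{points to} a row $v$ if $x$ is adjacent to $v$ but not to $v'$, for some arc $vv'$. The same rule and definition apply to a vertex $y$ of color $Y$ and to columns. If $x$ points to a row, then the entry of that row in a first column is in state $\mathrm{show}_r$. If $y$ points to a column, then the entry of that column in a last row is flagged. If both happen, then the adjacency of $x$ and $y$ equals the bit on the special track in the entry of that row and column.
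\item[(L5)] A first column has $\bt(v)=\bs$. If a column $v$ carries the letter $\mathbf e$, marked or not, then $4\bt(v)=\mathbf e+\bt(v')$ for every arc $vv'$. Any two marked columns have the same $\bt$.
\end{enumerate}
Both (L3) and (L4) are finite lists of forbidden patterns. Let $\Pen$ be the sum of the penalties of all register, meter and lock constraints.

Let $m$ be a legal message of a large level $i$ that spells the first $\ell_i$ letters of $\ba$. If $m$ is marked, assume also that it represents $\ba$. An \emph{ideal lock for $\ba$} with message $m$ and \emph{mass} $\mu$ is built as follows.

Take sets of measure $\mu$ in each of the colors hub, $L,R,X_1,X_2,Y$. Join $L$ to $R$ by the blowup of a Hadamard matrix of order $k_i^2$, with an edge for each entry $+1$. Put $\lambda_0=\mu^4/k_i^2$. Take $k_i$ classes of rows, $k_i$ classes of columns and $k_i^2$ classes of cells, each of measure $\lambda_0$, and let them form the table of the run on $m$. Thus consecutive rows are joined, as are consecutive columns, and each cell is joined to its own row and column. The $j$th row and column have $p=j\lambda_0$. The $j$th column also has $\lambda=\lambda_0$ and $\bt=\sigma(\ba_j,\ba_{j+1},\dots)$.

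Split $Y$ into $d_i$ equal classes, and join the $j$th to the first $j$ columns. Split $X_r$ into equal classes indexed by the list $\cX_r(m)$. Join the class of a word to $Y$ as the word prescribes, and to all rows up to one in which the word is displayed. Finally, join the hubs to all the other vertices of the lock.

The lock has measure at most $9\mu$, and its hubs have $\gamma(u)=\lambda_0$. If $\bs=\sigma(\ba)$, then any disjoint union of ideal locks for $\ba$ satisfies (L1)--(L5). The next lemma shows that a lock continues to determine $\bs$ after edits whose permitted size does not depend on its level.

\begin{lemma}\label{lem:lock}
There are constants $c_2>0$, $C$ and $i_0$ with the following property. Suppose that $U_0$ contains an ideal lock for $\ba$ of level $i\ge i_0$ and mass $\mu\ge1/k_i$. Then every $U$ with $\delta_1(U,U_0)\le c_2\mu^2$ satisfies
\[
\|\bs(U)-\sigma(\ba)\|_\infty\le k_i^C\sqrt{\Pen(U)}+C4^{-\ell_i}.
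\]
If the message of the lock is marked, the last term can be omitted.
\end{lemma}

\begin{proof}
Let $m$ be the message. Write $k=k_i$, $\eta=\Pen(U)$ and $\xi=k^{C-7}\sqrt\eta$. Note that $\lambda_0\ge k^{-6}$. We may assume $\xi\le\lambda_0/32$, since otherwise the claimed bound exceeds $k/32$ and is trivial.

Put $U$ and $U_0$ on one space using a nearly optimal coupling. We explore $U$. First choose a random point $u$ of the ideal hub set, and a random point in each of the ideal classes of $X_1,X_2$ and $Y$. Call a chosen pair $(x,y)\in X_r\times Y$ \emph{damaged} if some color or adjacency among $u,x,y$ is not the ideal one. For a uniformly chosen pair, the triple $(u,x,y)$ is uniform on a product of three sets of measure $\mu$. So the expected fraction of damaged pairs is $O(c_2)$. Similarly, the expected $L^1$ distance on the ideal $L\times R$ between $F_u$ and its ideal value is $O(c_2\mu^2)$. By Markov's inequality and Lemma \ref{lem:rank}, if $c_2$ is small then with probability at least $1/2$ the following all hold: $u$ is a hub of $U$; $\gamma(u)\ge\lambda_0/16$; and for $r=1,2$, at most a $\frac1{100}$-fraction of the pairs are damaged.

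In this case, continue the exploration among the neighbors of $u$. Walk from a random first row until a last row is reached, and do the same for columns. Then choose a cell for every row and column on these walks. Abort as soon as one of the equations in (L1)--(L5), before multiplication by $\gamma(u)$, has error greater than $\xi$ on $u$ and the vertices found so far.

As long as we have not aborted, (L1) shows that every step uses an event of probability at least $\lambda_0/32$. The same bound holds for the initial choices. By (L2), the bounded register $p$ increases by at least $\lambda_0/32$ at each step of a walk. Thus the exploration has $k^{O(1)}$ steps. By Fact \ref{fact:explore}, Markov's inequality and a union bound, it aborts with probability at most $k^{O(1)}\eta/\xi^2<1/4$, provided that $C$ is large. If $\eta=0$, this probability is $0$.

Fix an outcome in which the exploration is completed. By (L3), the cells form the table of an accepting run, and the columns spell a legal message $m'$. Its length is $k^{O(1)}$, so by \eqref{eq:growth} its level $i'$ is at most $i$. By (L4), each chosen $y$ that still has color $Y$ and is adjacent to $u$ points to one of the first $d_{i'}$ columns. Choosing one such column for each of these $y$, and arbitrary ones for the others, gives a map $f\colon[d_i]\to[d_{i'}]$. Likewise, each chosen $x$ that still has color $X_r$ and is adjacent to $u$ points to a row that displays some $x'\in\cX_r(m')$. By (L4), the ideal word of $x$ agrees with $x'\circ f$ on all undamaged pairs. Lemma \ref{lem:code} gives $m'=m$.

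Now (L5) gives $\bs=\sum_{j<\ell_i}\ba_j4^{-j}+O(\xi+4^{-\ell_i})$, which proves the first assertion. Suppose that positions $j<j'$ are marked, and let $\bt_j$ be the register of the $j$th column. Then (L5) also gives
\[
(1-4^{j-j'})\bt_j=\sum_{l=j}^{j'-1}\ba_l4^{j-1-l}+O(\xi).
\]
Hence $\bt_j=\sigma(\ba_j,\ba_{j+1},\dots)+O(\xi)$, and so $\bs=\sigma(\ba)+O(\xi)$.
\end{proof}

Conversely, no arrangement of locks can protect all the digits of a number outside $S$.

\begin{lemma}\label{lem:unlock}
Suppose that $\Pen(U)=0$ and $\Val(U)\in(0,1)\setminus S$. Then there are colored graphons $U'$, arbitrarily close to $U$, with $\Pen(U')=0$ and $\Val(U')<\Val(U)$. They are obtained from $U$ by changing digits and registers and by making some hubs idle.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:meter}, the meters show some sequence $\ba$ with $b(\ba)=\Val(U)$. We first claim that, up to a null set, no hub $u$ with $\gamma(u)>0$ is adjacent to a marked column $v$. Otherwise, start an exploration from such a pair. Among the neighbors of $u$, walk from $v$ backwards to a first column and forwards to a last one. This is possible by (L1), and the walks terminate by (L2). Add rows and cells as in the previous proof. Almost surely no constraint is violated, so the columns spell a legal marked message. By the calculation at the end of that proof, with $\xi=0$, the sequence it represents has $\sigma$-value $\bs$. This sequence is therefore $\ba$, and so $b(\ba)\in S$, a contradiction.

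Choose $\gamma_0>0$ so small that the hubs with $0<\gamma(u)<\gamma_0$ have arbitrarily small measure, and make these hubs idle. The penalty remains $0$. Since $b(\ba)$ is not dyadic, $\ba$ has infinitely many digits equal to $2$. Change one of them to $1$, in a letter beyond position $J$, where $J$ is large in terms of $\gamma_0$. The new sequence $\ba'$ satisfies $b(\ba')<b(\ba)$. Use Lemma \ref{lem:meter}(b) to make the meters show $\ba'$. The global registers change from $\bs$ to $\bs'=\sigma(\ba')$, and it remains to restore (L5).

Let $\mathcal K\subseteq[1/3,2/3]^8$ be the range of $\sigma$. For every column $v$ with $\lambda(v)\ge\gamma_0$ and $\bt(v)\in\mathcal K$, put $j(v)=p(v)/\lambda(v)$ and add $4^{j(v)-1}(\bs'-\bs)$ to $\bt(v)$. Since $j(v)\le1/\gamma_0$, these changes tend to $0$ uniformly as $J\to\infty$. In particular, the registers stay in $[0,1]$.

Only hubs with $\gamma(u)\ge\gamma_0$ impose constraints. Among the neighbors of such a hub, (L2) shows that $j=1$ on first columns and that $j$ increases by $1$ along arcs. So first columns now have $\bt=\bs'$. Moreover, if $4\bt=\mathbf e+\bt'$ with $\mathbf e\in\Sigma$ and $\bt'\in[0,1]^8$, then $\bt\in\mathcal K$ if and only if $\bt'\in\mathcal K$. Hence, on an arc to which (L5) applies, either both ends were changed or neither was, and in both cases the equation is preserved. The condition on marked columns is vacuous. Thus $\Pen(U')=0$.
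\end{proof}

\subsection{Putting everything together}\label{subsec:final}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Add two more colors $L_0,R_0$. Let $\Gamma_0$ be the non-negative statistic $\Gamma(F)$, where $F(x,y)=1_{L_0}(x)1_{R_0}(y)(2W(x,y)-1)$. Let $\theta$ and $\zeta$ be the measures of the sets on which the first and the second switch bit, respectively, equal $1$. For a large integer $K$, to be chosen below, put
\[
Z=\zeta\cdot\Val+K\theta\cdot(\Pen+\Gamma_0+1-\zeta).
\]
Let $z$, and with it $(h,w)$, be given by Lemma \ref{lem:colors}. Fix $b\in(0,1)$, and write $\Pi=\Pi_{h,w,b}$.

We start with (b). Suppose that $b\notin S$ and that $U$ is a local minimum of $Z$ with $Z(U)=b$. If $\theta=0$, then $\zeta\cdot\Val=b>0$, and lowering $\zeta$ slightly decreases $Z$. So $\theta>0$. Then $\Pen+\Gamma_0+1-\zeta=0$, since otherwise lowering $\theta$ slightly decreases $Z$. Hence $\Pen=\Gamma_0=0$, $\zeta=1$ and $\Val=b$. But now Lemma \ref{lem:unlock} decreases $Z$ by an arbitrarily small change, a contradiction. So $b$ is not a local minimum value of $Z$, and by Lemma \ref{lem:colors}(c) it is not one of $z$. Lemma \ref{lem:localmin} gives the removal property.

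We turn to (a) and (c). Choose $\ba$ with $b(\ba)=b$, and let $I\ge i_0$. Build a colored graphon from the register classes, the eight ideal meters for $\ba$, and one ideal lock for $\ba$ at each level $i_0\le i\le I$, of mass
\[
\mu_i=\kappa(2^{-i}+1/I).
\]
We may assume that $i_0$ is large enough that $\mu_i\ge1/k_i$. All messages are unmarked, except possibly the one of level $I$. Add classes $L_0,R_0$ of measure $\kappa$. The total measure used is less than $1$. Make the rest of the space idle, and set all switch bits to $1$.

Let $U_*$ be the graphon obtained by putting the constant $1/2$ on $L_0\times R_0$. Then $Z(U_*)=b$. For a binary $D\times D$ matrix $B$, let $U_B$ be obtained by putting the blowup of $B$ there instead. We take $U_B$ to be $\{0,1\}$-valued, and equal to $U_*$ elsewhere.

Put $\rho=c_2\kappa^2/I^2$, and let $\delta_1(U,U_B)\le\rho$. We bound $Z(U)$ from below. Write $\eta=\Pen(U)$ and $\Delta=\|\bs(U)-\sigma(\ba)\|_\infty$. Let $\omega_i=2C4^{-\ell_i}$, except that $\omega_I=0$ if the last message is marked. Lemma \ref{lem:lock} gives
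\[
\Delta\le k_i^C\sqrt\eta+\omega_i/2\qquad(i_0\le i\le I).
\]
Suppose that $\Delta>\omega_I$, and take the least $i\ge i_0$ with $\Delta>\omega_i$. Then $\Delta\le2k_i^C\sqrt\eta$. We also have $\Delta k_i^C=O(1)$. This is clear if $i=i_0$, and otherwise it follows from $\Delta\le\omega_{i-1}$ and \eqref{eq:growth}. Multiplying the two bounds gives $\Delta^2=O(\sqrt\eta)$. So in all cases $\Delta^4=O(\eta+\omega_I)$, and \eqref{eq:flat} yields
\[
\Val(U)\ge b-K_0(\eta+\omega_I).
\]
Crucially, $K_0$ does not depend on $b$, $I$, $D$ or $K$. Take $K\ge2(K_0+1+\sup|\Val|)$. If $c_2$ is small, then $\theta(U)\ge1/2$, and $\Gamma_0(U)\ge\kappa^4/(16D)$ by Lemma \ref{lem:rank}. Therefore
\begin{equation}\label{eq:gap}
Z(U)\ge b-K_0\omega_I+\frac{\kappa^4}{16D}\ge b+\frac{\kappa^4}{32D},\qquad\text{provided that }\ 32K_0\omega_ID\le\kappa^4.
\end{equation}

Let $\eps_I=c_1\rho/2=\Theta(I^{-2})$. We claim that $q_\Pi(\eps_I)=\Omega(\sqrt D)$ whenever $D$ satisfies the condition in \eqref{eq:gap}. For each $B$, choose $n$-vertex graphs $G_{B,n}\to W_{U_B}$. The limit is $\{0,1\}$-valued, so the convergence also holds in $\delta_1$. For large $n$, any graph $G'$ that differs from $G_{B,n}$ in fewer than $\eps_In^2$ entries thus has $\delta_1(W_{G'},W_{U_B})\le c_1\rho$. By Lemma \ref{lem:colors}(b) and \eqref{eq:gap},
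\[
z(G')\ge b+\frac{\kappa^4}{32D}-O(1/n)>b.
\]
So every $G_{B,n}$ is $\eps_I$-far from $\Pi$. On the other hand, $z(W_{U_*})=b$, so Lemma \ref{lem:yes} gives $n$-vertex graphs $G_n\in\Pi$ with $G_n\to W_{U_*}$.

Suppose that a canonical $\eps_I$-tester samples $m$ vertices, for every $n$. Let $B$ be uniformly random. The $m$-samples of $U_B$ and $U_*$ can be coupled so that they agree unless two points fall in the same class of the blowup, which has probability at most $m^2/D$. By Lemma \ref{lem:colors}(a), the random $m$-vertex induced subgraphs of $G_{B,n}$ and of $G_n$ are then at total variation distance at most $m^2/D+o(1)$ as $n\to\infty$. The tester distinguishes them with advantage $1/3$, so $m^2\ge D/3$. The claim follows by \cite{GT}.

To prove (c), use unmarked messages and $D=2^{\ell_I}$. The condition in \eqref{eq:gap} holds for all large $I$, uniformly in $b$. Hence $q_\Pi(\eps_I)\ge\ell_I\ge\tow(I)$ for all large $I$. Since $\eps_I=\Theta(I^{-2})$ and $q_\Pi$ is non-increasing, (c) follows.

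To prove (a), let $b\in S$. Then $\ba$ is eventually periodic. So for some large $I$, its first $\ell_I$ letters can be marked so as to give a legal message that represents $\ba$. Use this message at level $I$. Now $\omega_I=0$, so $D$ may be arbitrarily large, and $q_\Pi(\eps_I)=\infty$.
\end{proof}

\end{document}
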